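# AdS$_2$ near-horizons, line defects and a Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the supersymmetric AdS$_2\times S^3\times S^2\times M_3$ solutions of Type IIB supergravity with D1-F1-D3-D5-NS5-D7 fluxes in which an SU(2) acting on the $S^3$ is an R-symmetry. We assume no smearing, no isometry of $M_3$ and no relation between the warp factors. The solutions with large $\mathcal N=4$ symmetry are determined by one convex function obeying $\det D^2U=-b\,U_q/q$, whose Hessian gives the metric on $M_3$ up to a conformal factor. The small $\mathcal N=4$ solutions obey a deformed five-brane web equation and include those of Lozano, Petri and Risco. We then solve a Dirichlet problem for the first equation. For every five-brane junction and every finite set of D3-brane charges, this gives a backreacted half-BPS line defect asymptotic to the corresponding AdS$_6$ vacuum. These solutions are smooth wherever both spheres have non-zero size. Their smoothness where the spheres shrink is left open.

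## 1 Introduction

Line operators are among the basic observables of five-dimensional superconformal field theories. For theories engineered by five-brane webs the holographic vacua are the AdS$_6\times S^2\times\Sigma_2$ solutions of [2]. Half-BPS Wilson lines in antisymmetric representations are described there by probe D3-branes on AdS$_2\times S^2$, one for each point of $\Sigma_2$ [3]. Many such branes should backreact into a geometry AdS$_2\times S^3\times S^2\times M_3$ depending on all three coordinates of $M_3$.

Two kinds of backreacted solutions with this symmetry have been studied. Lozano, Petri and Risco [1] obtained a family from D1-F1-D3 branes ending on a D5-NS5-D7 system. Their NS5 and D7 branes are smeared along a circle, the AdS$_2$ and $S^3$ radii have the fixed ratio $1:2$, and only one AdS$_6$ vacuum is reached. They asked for a classification with independent AdS$_2$ and $S^3$ warpings. The second kind comes from six-dimensional gauged supergravity [4–7], and uplifts on general vacua through [8]. These solutions depend on a few constants and, as noted in [5], do not provide families labelled by representations. To our knowledge the analogue of the bubbling Wilson line geometries of $\mathcal N=4$ SYM [9] has been missing.

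In this work we give the classification and use it to construct such families. In section 2 we state the supersymmetry conditions for the unsmeared brane system. In section 3 we impose the AdS$_2$ isometries and reduce all field equations to a single equation of Monge–Ampère type. The reduction on Killing spinors of the spheres, and the role of the constants labelling the superalgebra, follow the approach of [9,10]. In section 4 we recover the AdS$_6$ vacua and construct defects carrying arbitrary D3-brane charges. Section 5 contains our conclusions. The spinor analysis and the existence proof are collected in two appendices.

## 2 The D1-F1-D3-D5-NS5-D7 brane set-up without smearing

In this section we describe static backgrounds with the symmetries and fluxes of the following intersection.

| branes | $t$ | $\rho,\ S^3$ | web plane | $r,\ S^2$ |
|---|---|---|---|---|
| 7-branes | × | × | – | × |
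| five-branes | × | × | a line | – |
| strings | × | – | a line | – |
| D3 | × | – | – | × |

We work in Einstein frame. The three-forms form a doublet $H^i=(H_{(3)},dC_{(2)})$, and indices are lowered by $v_i=\varepsilon_{ij}v^j$ with $\varepsilon_{12}=1$. The axio-dilaton is encoded in

$$V_i=\big(e^{-\Phi/2}+\mathrm iC_{(0)}e^{\Phi/2},\,-\mathrm ie^{\Phi/2}\big),\qquad V_i\bar V_j=M_{ij}+\mathrm i\varepsilon_{ij},\qquad \det M=1 .\tag{2.1}$$

The Bianchi identities are $dH^i=0$ and $dF_{(5)}=H^1\wedge H^2$. We consider

$$\begin{aligned}ds^2&=-e^{2A}dt^2+f_2^2\,ds^2_{S^2}+f_3^2\,ds^2_{S^3}+ds_4^2,\\ H^i&=dt\wedge(\text{2-form})+dc^i\wedge\mathrm{vol}_{S^2},\qquad F_{(5)}=(1+\star)\,dt\wedge\mathrm{vol}_{S^2}\wedge(\text{2-form}),\end{aligned}\tag{2.2}$$

where all functions and unspecified forms live on the four-dimensional base.

In Appendix A we prove that *(2.2) admits a $t$-independent Killing spinor if and only if, locally,*

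$$ds_4^2=f_3^2\frac{d\rho^2}{\rho^2}+f_2^2\frac{dr^2}{r^2}+M_{ij}\eta^i\eta^j,\qquad e^Af_2f_3^2=\rho^2r,\tag{2.3}$$

$$\begin{aligned}H^i&=d(e^Adt\wedge\xi^i)+dc^i\wedge\mathrm{vol}_{S^2},\\ F_{(5)}&=(1+\star)\,dt\wedge\mathrm{vol}_{S^2}\wedge\big[e^Adc^i\wedge\xi_i-d(e^Af_2^3\,d\ell)\big],\end{aligned}\tag{2.4}$$

*where $\ell=\log r$, and the real forms $\eta^i$, $\xi_i=M_{ij}\eta^j$ and $\Omega=f_3^2\,\eta^1\wedge\eta^2$ satisfy*

$$d(f_2\eta^i/r)=r^{-2}dr\wedge dc^i,\tag{2.5a}$$

$$d\rho\wedge d\Omega=0,\tag{2.5b}$$

$$d\rho\wedge\big[d\ell\wedge d(f_2^3f_3^2\,\xi_i)-\Omega\wedge dc_i\big]=0 .\tag{2.5c}$$

*There are then at least four such spinors, with norm squared proportional to $e^A$.*

The components of $dF_{(5)}=H^1\wedge H^2$ along $dt\wedge\mathrm{vol}_{S^2}$ hold identically for (2.4). The rest of $F_{(5)}$ is $\pm\mathrm{vol}_{S^3}\wedge\Theta$, and Appendix A also shows that

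$$d\log\rho\wedge\Theta=-\rho^2\,d(\Omega/\rho^2).\tag{2.6}$$

The only Bianchi identity left to impose is $d\Theta=0$.

## 3 A Monge–Ampère class of $\mathcal N=4$ AdS$_2$ near-horizons

In this section we solve (2.5) for backgrounds of the form

$$\begin{aligned}ds^2&=f_1^2\,ds^2_{\mathrm{AdS}_2}+f_2^2\,ds^2_{S^2}+f_3^2\,ds^2_{S^3}+ds_3^2,\\ H^i&=\mathrm{vol}_{\mathrm{AdS}_2}\wedge(\text{1-form})+dc^i\wedge\mathrm{vol}_{S^2},\\ F_{(5)}&=(1+\star)\,\mathrm{vol}_{\mathrm{AdS}_2}\wedge\mathrm{vol}_{S^2}\wedge(\text{1-form}),\end{aligned}\tag{3.1}$$

with all data on $M_3$.

These are the most general fluxes if the $S^3$ shrinks smoothly somewhere. The isometries would also allow three more coefficients: that of $\mathrm{vol}_{S^3}$ in $H^i$, those of $\mathrm{vol}_{S^3}\wedge\mathrm{vol}_{\mathrm{AdS}_2,S^2}$ in $F_{(5)}$, and that of $\mathrm{vol}_{\mathrm{AdS}_2}\wedge\mathrm{vol}_{S^2}\wedge\mathrm{vol}_{S^3}$ in $M_{ij}\star H^j$. Taken in this order, each is constant by a Bianchi identity or Maxwell equation once the preceding ones vanish. Each therefore vanishes if the $S^3$ is contractible.

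Write $ds^2_{\mathrm{AdS}_2}=-\sigma^2dt^2+d\tau^2$ with $\sigma=e^\tau$, so that $e^A=\sigma f_1$. The Killing spinors form a finite-dimensional representation of $\mathfrak{sl}(2,\mathbb R)$. If there is one, there is therefore a $t$-independent one of definite dilatation weight. Section 2 applies to it, and the frame it defines is independent of $\tau$. Since $d\log\rho$ and $d\log r$ are closed and $\tau$-invariant, the quantities

$$a=\partial_\tau\log\rho,\qquad b=\partial_\tau\log r\tag{3.2}$$

are constants, and (2.3) gives $2a+b=1$. The four spinors scale as $\sigma^{1/2}$. They are thus completed to $\mathfrak{sl}(2,\mathbb R)$ doublets by four conformal supercharges.

The Killing vector formed from a Poincaré and a conformal supercharge has components along $S^2$ and $S^3$ proportional to $b$ and $a$. The superalgebra is $D(2,1;\alpha)$ with structure constants in the ratio $-1:b:2a$, and it becomes the small $\mathcal N=4$ algebra at $b=0$. This identification is not needed in the proofs.

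We assume $a\neq0$, so that an SU(2) of the $S^3$ is an R-symmetry, as it is for a half-BPS line in a 5d SCFT. For $a=0$ the metric contains a conformally flat $\mathbb R^4$, as in the AdS$_2\times S^2\times\mathrm{CY}_2$ backgrounds of [13], and we do not treat that case.

### 3.1 Large $\mathcal N=4$ solutions

*For $b\neq0,1$ the supersymmetric solutions (3.1) are locally given by the functions $U(X^1,X^2,q)$, $q>0$, with positive definite Hessian, such that*

$$\boxed{\ \det D^2U=-\,b\,\frac{U_q}{q}\ },\qquad W:=1+b\,\frac{q\,U_{qq}}{U_q}>0 .\tag{3.3}$$

To write the fields, let $Y_i=\partial U/\partial X^i$, $p=U_q$ and

$$k_i=\frac{qU_{iq}}{W},\qquad\Lambda_{ij}=U_{ij}-\frac bp\,k_iU_{jq},\qquad n^i=(\Lambda^{-1})^{ij}k_j,\qquad d\nu=\frac{dq}q+b\frac{dp}p .\tag{3.4}$$

With $T=f_1^3f_2$ and $S=f_1f_2^3$, the metric and axio-dilaton are

$$\begin{gathered}T=-\frac{bpq}{W},\qquad \frac{f_1^2}{f_2^2}=\det\Lambda,\qquad f_3^2=\frac W{a^2}f_1^2,\\ ds_3^2=\frac{dY_i\,dX^i+dp\,dq}{f_1f_2},\qquad M_{ij}=\frac{\Lambda_{ij}}{\sqrt{\det\Lambda}},\end{gathered}\tag{3.5}$$

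and the fluxes are

$$\begin{aligned}H^i&=\mathrm{vol}_{\mathrm{AdS}_2}\wedge d(bk^i-Y^i)+dc^i\wedge\mathrm{vol}_{S^2},\qquad c^i=-X^i-n^i,\\ F_{(5)}&=(1+\star)\,\mathrm{vol}_{\mathrm{AdS}_2}\wedge\mathrm{vol}_{S^2}\wedge\big(b\,dS-S\,d\nu-b\,k_i\,dc^i\big).\end{aligned}\tag{3.6}$$

The function $W$ is the additional warping between AdS$_2$ and $S^3$ asked for in [1].

**Necessity.** Define $\chi$, and two functions $q,p$ on $M_3$, by

$$\rho=e^{a\chi},\qquad r=q\,e^{b\chi},\qquad -bpq=a^2f_1f_2f_3^2 .\tag{3.7}$$

Then (2.3) gives $d\tau=d\chi-dp/p$, and so $d\ell=b\,d\chi+dq/q=b\,d\tau+d\nu$.

By (2.5a), the $\tau$-invariant form $\Xi^i=f_2\eta^i+c^id\ell$ obeys $d\Xi^i=d\ell\wedge\Xi^i$. Contracting with $\partial_\tau$ gives $\Xi^i=dX^i-X^id\ell$, where $X^i=-\iota_\tau\Xi^i/b$.

The flux $H^i$ in (2.4) has the form (3.1) exactly when the restriction of $f_1\xi_i$ to $M_3$ is closed. Put $\Lambda=(f_1/f_2)M$, $n^i=-X^i-c^i$ and $k_i=\Lambda_{ij}n^j$. Then, for some functions $Y_i$,

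$$f_2\eta^i=dX^i+n^id\ell,\qquad f_1\xi_i=\Lambda_{ij}(dX^j+n^jd\ell)=dY_i+b\,k_i\,d\tau .\tag{3.8}$$

Because $d\chi,d\ell,\eta^i$ form a coframe, $(X^i,q)$ are coordinates on $M_3$.

Next we equate the two expressions for $f_1f_2\,ds_4^2$:

$$-bpq\,d\chi^2+S\,d\ell^2+\Lambda_{ij}(dX^i+n^id\ell)(dX^j+n^jd\ell)=T\,d\tau^2+f_1f_2\,ds_3^2 .\tag{3.9}$$

Contracting with $\partial_\tau$ gives

$$b\,(S\,d\ell+n^if_1\xi_i)=T\,d\tau+bpq\,d\chi,\tag{3.10}$$

whose restriction to $M_3$ is

$$S\,d\nu+n^idY_i=q\,dp .\tag{3.11}$$

Symmetry of $\Lambda$ in (3.8) means $dY_i\wedge(dX^i+n^id\nu)=0$. With (3.11) this becomes

$$dY_i\wedge dX^i+dp\wedge dq=0 .\tag{3.12}$$

Hence $Y_i=U_i$ and $p=U_q$ for a function $U$. Restricting (3.9) to $M_3$,

$$f_1f_2\,ds_3^2=-\frac{bq}{p}\,dp^2+q\,dp\,d\nu+dY_i\,dX^i=dY_i\,dX^i+dp\,dq ,$$

so the Hessian of $U$ is positive definite.

Now contract (3.9) with $\partial_\chi-bq\,\partial_q$, the derivative at fixed $r$ and $X^i$. The left side gives $-bpq\,d\chi$. The right side gives $TW\,d\chi-(TW/p+bq)\,dp$. These agree if and only if $TW=-bpq$, which forces $W>0$.

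It remains to impose (3.9) at fixed $\chi$. In terms of $J_{ij}=U_{ij}-U_{iq}U_{jq}/U_{qq}$ it reads

$$S\frac{dq^2}{q^2}+\Lambda_{ij}\Big(dX^i+n^i\frac{dq}q\Big)\Big(dX^j+n^j\frac{dq}q\Big)=J_{ij}\,dX^idX^j+\frac{dp^2}{W\,U_{qq}} .\tag{3.13}$$

Comparing coefficients gives (3.4). Comparing determinants gives $S\det\Lambda=q^2\det D^2U/W$. The condition $\det M=1$ is $S\det\Lambda=T$, and this is the equation in (3.3). An equivalent form is

$$(1-W)\det J=b^2 .\tag{3.14}$$

**Sufficiency.** Let $U$ satisfy (3.3). The right side of (3.13) is positive definite, so $S>0$ and $\Lambda>0$. The two computations just made show that (3.9) holds. Its contractions with $\partial/\partial X^i$ and $\partial_\tau$ give (3.8) and (3.10). Condition (2.5a) holds by construction.

The other two conditions in (2.5) are statements at fixed $\chi$. There

$$f_1\xi_i=J_{ij}dX^j+\frac{U_{iq}\,dp}{W\,U_{qq}},$$

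and $dY_i$ is the same expression with $W$ replaced by 1. Using (3.14),

$$a^2\Omega=W\,f_1\xi_1\wedge f_1\xi_2=dY_1\wedge dY_2-b^2\,dX^1\wedge dX^2 .\tag{3.15}$$

This is closed, which proves (2.5b).

At fixed $\chi$, (3.10) reads $S\,d\ell+n^jf_1\xi_j=q\,dp/W$. Since $a^2f_2^3f_3^2=WSf_1$,

$$a^2f_2^3f_3^2\,\xi_i\wedge d\ell=q\,dY_i\wedge dp-a^2n_i\,\Omega .\tag{3.16}$$

By (3.12), $dY_i\wedge dp\wedge dq=-a^2\,\Omega\wedge dX_i$. The exterior derivative of (3.16) is therefore (2.5c).

Finally, the bracket in the five-form (2.4) equals

$$\sigma\,(dc^i\wedge dY_i-dS\wedge d\nu)+d\sigma\wedge(b\,dS-S\,d\nu-b\,k_i\,dc^i).$$

The first term vanishes by the exterior derivative of (3.11) together with (3.12). This gives (3.6), which has the AdS$_2$ isometries. The field equations are checked in section 3.3.

### 3.2 Small $\mathcal N=4$ solutions

*For $b=0$ the supersymmetric solutions (3.1) are locally given by constants $u_0,\kappa^i$ and a function $K(Y_1,Y_2,r)$, with $u=u_0-\kappa^iY_i>0$ and $K^{ij}=\partial^2K/\partial Y_i\partial Y_j$ positive definite, such that*

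$$\frac1{r^2}\partial_r(r^2\partial_rK)+S_0=0,\qquad S_0:=u\det K^{ij}+\kappa_i\kappa_jK^{ij}.\tag{3.17}$$

Writing $f_2=gr$ and letting $\Lambda_{ij}$ be the inverse of $K^{ij}$, the fields are

$$\begin{gathered}f_1g^3=S_0,\qquad \frac{g^2}{f_1^2}=\det K^{ij},\qquad f_1gf_3^2=4u,\qquad M=\frac g{f_1}\Lambda,\\ ds_3^2=g^2dr^2+\frac{(K^{ij}+\kappa^i\kappa^j/u)\,dY_i\,dY_j}{f_1g}.\end{gathered}\tag{3.18}$$

The fluxes are (2.4) with $c^i=r^2\partial_r\partial^iK$ and $f_1\xi_i=dY_i+\Lambda_{ij}\kappa^jd\tau$.

To derive this, define $u$ and $\Lambda$ by the last two relations in the first line of (3.18), so that $\rho^2=4\sigma u$. By (2.5a), $g\eta^i+c^idr/r^2$ is closed. Being $\tau$-invariant, it equals $dw^i+\kappa^id\tau$ with constant $\kappa^i$. Invariance of $H^i$ then gives

$$dY_i=\Lambda_{ij}(dw^j-c^jdr/r^2).$$

Contracting $f_1g\,ds_4^2$ with $\partial_\tau$ gives $du=-\kappa^idY_i$ and $f_1^3g=u+\Lambda_{ij}\kappa^i\kappa^j$. The metric on $M_3$ shows that $(Y_i,r)$ are coordinates. Symmetry of $\Lambda$ gives $w^i=\partial^iK$, and (3.18) follows.

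At fixed $\rho$ we have $d\tau=\kappa^idY_i/u$. Therefore

$$\Omega=4\,dY_1\wedge dY_2,\qquad f_2^3f_3^2\,\xi_i=4r^3\big(u\det K^{jk}\,dY_i-\varepsilon_{ij}K^{jk}\kappa_k\,\kappa^ldY_l\big).$$

Thus (2.5b) holds, and (2.5c) becomes $\partial^i\big[r^2S_0+\partial_r(r^2\partial_rK)\big]=0$. After shifting $K$ by a function of $r$ this is (3.17). The same expression multiplies $\sigma\,dr\wedge dY_i$ in the bracket of (2.4), so $F_{(5)}$ has the form (3.1). All steps are reversible.

For $\kappa^i=0$, (3.17) is the equation for unsmeared five-brane webs [11]. The family of [1], with $q_{\mathrm{D1}}=4$, is the special case $\kappa^i=0$, $u_0=1$ and

$$\begin{gathered}Y_1=H_{\mathrm{D7}}(z)\,\psi,\qquad Y_2=-z,\\ K=\tfrac12H_{\mathrm{NS5}}(r)H_{\mathrm{D7}}\,\psi^2+k(z,r),\qquad \partial_z^2k=H_{\mathrm{D5}}H_{\mathrm{D7}},\end{gathered}\tag{3.19}$$

with $H_{\mathrm{D7}}$ linear. Here $\det K^{ij}=H_{\mathrm{D5}}H_{\mathrm{NS5}}$, and (3.17) gives their equations

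$$\nabla_r^2H_{\mathrm{NS5}}=0,\qquad H_{\mathrm{D7}}\nabla_r^2H_{\mathrm{D5}}+H_{\mathrm{NS5}}\partial_z^2H_{\mathrm{D5}}=0 .$$

The $b=0$ branch should be related by double analytic continuation to part of the small $\mathcal N=(4,0)$ AdS$_3\times S^2$ classes of [12]. We have not made that comparison.

### 3.3 The field equations

In both branches the bracket in (2.4) is proportional to $d\tau$, so $\Theta$ is a form on $M_3$. With $\chi=a^{-1}\log\rho$, write $\Omega=\Omega_0+d\chi\wedge\varkappa$, where $\Omega_0$ and $\varkappa$ are forms on $M_3$. Condition (2.5b) says that $d\Omega_0=0$, and (2.6) gives

$$\Theta=2\,\Omega_0+a^{-1}d\varkappa .\tag{3.20}$$

Hence all Bianchi identities hold.

When they do, equations (2.10) and (2.11) of [14] state that every Killing spinor satisfies

$$\tfrac12LG_{AB}\Gamma^{AB}\epsilon+LP\,\epsilon^*=0,\qquad \tfrac12E_{AB}\Gamma^B\epsilon=LG_{AB}\Gamma^B\epsilon^* .\tag{3.21}$$

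Here $LG$, $LP$ and $E$ are the three-form, axio-dilaton and Einstein equations.

For the fluxes (3.1), $LG$ has only a component $\lambda_1$ along AdS$_2$ and a component $\lambda_2$ along $S^2$. Let $v=f_1d\tau$, which has $v_3=af_3/f_1\neq0$ in the frame of Appendix A. By (A.4) the first equation in (3.21) becomes

$$\big(-\lambda_1\,v_m\gamma^m\gamma^1+\mathrm i\lambda_2\gamma^{41}+LP\big)\epsilon^*=0 .$$

The spinors $\gamma^{31}\epsilon^*$, $\gamma^{41}\epsilon^*$ and $\epsilon^*$ are independent, so $\lambda_1=\lambda_2=LP=0$.

Each row of $E_{AB}$ is then a real vector annihilating both $\mathrm{Re}\,\epsilon$ and $\mathrm{Im}\,\epsilon$. By (A.4) these non-zero spinors are annihilated by the two null vectors $\Gamma^0\mp\gamma^1$. The row is therefore null and orthogonal to both, so it vanishes. This completes the classification.

## 4 Line defects within AdS$_6\times S^2\times\Sigma_2$ vacua

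In this section we locate the AdS$_6$ vacua inside (3.3), and then insert D3-branes in them.

### 4.1 The vacua

Let $\mathcal G(X)>0$ be concave, with $g_{ij}=-\partial_i\partial_j\mathcal G$ of unit determinant. Take $U=\mathcal G\,F(y)$ with $y=q/\mathcal G$, and put $Z=yF'-F$. Then $J=Zg$, and (3.3) becomes $Z^2yF''=-bF'$. This integrates to

$$-yF'=\frac{Z^3}{3b}-Z+\text{const},\qquad W=1-\frac{b^2}{Z^2}.\tag{4.1}$$

These are solutions of the type known from six dimensions [4,5]. For instance, $f_3/f_1$ agrees with equation (3.7) of [7] for $b=3/(1-\lambda)$ and $Z=b/\sin2\theta$.

For $b=3$, $a=-1$ and vanishing constant we obtain

$$U[\mathcal G]=-3\big(\mathcal G^{2/3}+q^{2/3}\big)^{3/2}.\tag{4.2}$$

Setting $q=\mathcal G\sinh^3x$ gives $p=-3\coth x$, $W=\tanh^2x$ and $\Lambda_{ij}=\cosh x\,(3g_{ij}+\mathcal G_i\mathcal G_j/\mathcal G)$. With $\mathcal T^2=1+g^{ij}\mathcal G_i\mathcal G_j/(3\mathcal G)$, the metric (3.5) becomes

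$$\begin{aligned}ds^2={}&\sqrt{27\mathcal G\mathcal T}\,\big(dx^2+\cosh^2x\,ds^2_{\mathrm{AdS}_2}+\sinh^2x\,ds^2_{S^3}\big)\\&+\sqrt{\frac{\mathcal G}{3\mathcal T^3}}\,ds^2_{S^2}+\sqrt{\frac{3\mathcal T}{\mathcal G}}\,g_{ij}dX^idX^j .\end{aligned}\tag{4.3}$$

The five-form and the electric three-forms vanish. This is the AdS$_6$ solution of [2].

The functions $X^i$ and $\mathcal G_i$ are harmonic for the metric $g$ [15], and make up the two holomorphic functions of [2]. For a five-brane junction, the $X^i$ are piecewise constant on $\partial\Sigma_2$, with jumps given by the five-brane charges, and $\mathcal G$ vanishes there. They thus map $\Sigma_2$ to a convex polygon $\Delta$, the grid diagram of the web (compare [3]).

### 4.2 Backreacted D3-branes

From now on $b=3$. The $S^3$ in (4.3) shrinks at $q=0$, and we first ask what boundary data are allowed there. By (3.5) the metric contains

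$$f_3^2\Big[ds^2_{S^3}+\frac{dp^2}{(1-W)\,p^2}\Big].$$

Suppose $U$ is smooth in $(X,s)$ at $s=q^{2/3}=0$, with $U_s,U_{ss}<0$. Then $1/p^2$ and $W$ vanish linearly in $s$, and the $S^3$ closes off as in $\mathbb R^4$. Equation (3.14) then forces $\det\partial_i\partial_jU=9$ at $q=0$. By (3.15) and (3.20), a point source in this boundary equation is a source of five-form flux.

Accordingly, choose interior points $X_1,\dots,X_N$ of $\Delta$ and numbers $m_I>0$. Let $\mathcal G_0$ and $\mathcal G_1$ be the concave functions vanishing on $\partial\Delta$ with

$$\det\partial_i\partial_j\mathcal G_0=1,\qquad \det\partial_i\partial_j\mathcal G_1=1+\sum_Im_I\,\delta_{X_I}.\tag{4.4}$$

Let $D=\mathrm{int}\,\Delta\times(0,\infty)$. In Appendix B we prove the following.

*There is a unique convex solution $U$ of $\det D^2U=-3U_q/q$ in $D$, continuous up to the boundary, with*

$$U|_{\partial\Delta}=-3q,\qquad U|_{q=0}=-3\,\mathcal G_1,\qquad U-U[\mathcal G_0]\ \text{bounded}.\tag{4.5}$$

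*It has these properties.*

1. *It is smooth in $D$, with positive definite Hessian and $W>0$. It therefore defines a smooth half-BPS solution of Type IIB supergravity over $D$.*
2. *As $q\to\infty$ the fields approach those of the vacuum built from $\mathcal G_0$, uniformly on compact subsets of $\mathrm{int}\,\Delta$.*
3. *At interior points $X\neq X_I$ one has $U=-3\mathcal G_1-\varrho(X)\,q^{2/3}+o(q^{2/3})$ as $q\to0$, with $0<\varrho<\infty$.*
4. *The integral of $\Omega_0$ over a small disc around $X_I$ at height $q$ tends to $9m_I$ as $q\to0$.*

By property 2, the AdS$_6$ region is reached at its conformal boundary, where AdS$_2$ and $S^3$ have equal radii. That boundary is conformally flat, unlike the $1:2$ slicing of [1].

The other term in (3.20) is exact, with $\varkappa\propto f_3^2$, so it does not contribute to the flux through a five-sphere that closes smoothly. We therefore interpret $m_I$ as the D3-brane charge placed at the face $X_I$ of the web. These are the positions and multiplicities that label the probe Wilson lines of [3].

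## 5 Conclusions

We have reduced the supersymmetric AdS$_2\times S^3\times S^2$ solutions (3.1) with $a\neq0$ to a single equation, (3.3) in the large $\mathcal N=4$ case and (3.17) in the small one. The family of [1] is the ansatz (3.19) within the second branch. The first branch contains the AdS$_6$ vacua and, in each five-brane junction vacuum, line defects with arbitrarily many D3-brane stacks.

Two questions remain. First, we have proved smoothness only inside $D$. Property 3 is the leading behaviour of a smoothly shrinking $S^3$, and we expect each $X_I$ to open into a region where the $S^2$ shrinks instead. We have not proved regularity at either locus, nor derived the precise five-brane asymptotics at $\partial\Delta$. Second, the identification with Wilson lines rests on symmetries and charges. It should be tested by comparing the defect free energy with localisation.

## A Reduction of the Killing spinor equations

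In this Appendix we prove the statements of section 2. We use the conventions of [14], with $F_{(5)}$ equal to $-4$ times their five-form, and real gamma matrices. A form acting on a spinor denotes Clifford multiplication, including the factor $1/n!$ for an $n$-form. Define

$$G=V_iH^i,\qquad P=\tfrac12\big(d\Phi-\mathrm ie^\Phi dC_{(0)}\big),\qquad Q=\tfrac12e^\Phi dC_{(0)},$$

so that $dV_i=\mathrm iQV_i-P\bar V_i$. The Killing spinor equations are

$$\begin{gathered}\big(\nabla_M-\tfrac{\mathrm i}2Q_M-\tfrac{\mathrm i}{16}F_{(5)}\Gamma_M\big)\epsilon+\tfrac1{16}(\Gamma_MG+2G\,\Gamma_M)\epsilon^*=0,\\ P\epsilon^*+\tfrac14G\epsilon=0 .\end{gathered}\tag{A.1}$$

With $e^0=e^Adt$, write

$$G=e^0\wedge E-\mathrm if_2^2\,\mathrm{vol}_{S^2}\wedge\mu,\qquad\mu=\mathrm iV_i\,dc^i/f_2^2,\qquad F_{(5)}=(1+\star)\,e^0\wedge f_2^2\,\mathrm{vol}_{S^2}\wedge\Psi .$$

Let $\gamma^m$ be the gamma matrices of the base, and $\Gamma_{(2)},\Gamma_{(3)}$ the volume elements of the spheres. Set $\mathcal E=\Gamma^0E$, $\mathcal M=-\mathrm i\Gamma_{(2)}\mu$ and $\mathcal F=\Gamma^0\Gamma_{(2)}\Psi$.

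**The projectors.** Along each sphere, (A.1) is a twistor equation. So $\epsilon$ is a sum of Killing spinors of each sphere, and on the unit $S^n$ we have $\nabla_\alpha\epsilon=\frac12\Gamma_\alpha\beta_n\epsilon$, where $\beta_n$ is $2/n$ times the Dirac operator.

The $\beta_n$ are real and square to $-1$. They anticommute with each other and with the gamma matrices of the other factors. In addition, $\beta_2$ anticommutes with $\Gamma_{(2)}$, while $\beta_3$ commutes with $\Gamma_{(3)}$.

For $\partial_t\epsilon=0$, the components of (A.1) along $t$, $S^2$ and $S^3$ are

$$\begin{aligned}\big(dA-\tfrac{\mathrm i}4\mathcal F\big)\epsilon+\tfrac18(3\mathcal E-\mathcal M)\epsilon^*&=0,\\ \big(d\log f_2+\beta_2/f_2-\tfrac{\mathrm i}4\mathcal F\big)\epsilon+\tfrac18(3\mathcal M-\mathcal E)\epsilon^*&=0,\\ \big(d\log f_3+\beta_3/f_3+\tfrac{\mathrm i}4\mathcal F\big)\epsilon-\tfrac18(\mathcal E+\mathcal M)\epsilon^*&=0 .\end{aligned}\tag{A.2}$$

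The commuting involutions $\beta_3\Gamma_{(3)}$ and $\mathrm i\Gamma^0\beta_2\Gamma_{(2)}$ map solutions to solutions, so we diagonalise them. The second can be set to $+1$ by choosing the orientation of $S^2$.

The spinors in such an eigenspace transform in the real representation $(\mathbf 2,\mathbf 2)$ of the sphere isometries. None of the operators above acts on this index. Solutions therefore come in multiplets of four, and we may strip the index off. What remains is one complex Weyl spinor of the Clifford algebra of signature $(4,2)$ generated by $\gamma^m,\beta_2,\beta_3$.

Adding the equations (A.2) with weights $1,1,2$ gives

$$\big[d\log(e^Af_2f_3^2)+\beta_2/f_2+2\beta_3/f_3\big]\epsilon=0 .\tag{A.3}$$

Thus $\epsilon$ is annihilated by a real null vector of $\mathbb R^{4,2}$. The spinors with this property form a Weyl spinor of the transverse $\mathbb R^{3,1}$, and each is annihilated by one further real null vector.

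The resulting null plane is the graph of an isometry from $\mathrm{span}(\beta_2,\beta_3)$ into the base. This defines orthonormal $e^4,e^3$ with $\beta_2\epsilon=-\gamma^4\epsilon$ and $\beta_3\epsilon=-\gamma^3\epsilon$. Chirality gives $\gamma^{12}\epsilon=\mathrm i\epsilon$ on the remaining plane, suitably oriented.

The spinors $\Gamma^0\epsilon^*$ and $\gamma^1\epsilon$ have the same annihilator, so they differ by a phase. We remove it by rotating $\theta=e^1+\mathrm ie^2$. Altogether,

$$\begin{gathered}\gamma^{12}\epsilon=\mathrm i\epsilon,\qquad\Gamma^0\epsilon^*=\gamma^1\epsilon,\\ \Gamma^0\Gamma_{(2)}\epsilon=\mathrm i\gamma^4\epsilon,\qquad\Gamma_{(2)}\epsilon^*=-\mathrm i\gamma^{41}\epsilon .\end{gathered}\tag{A.4}$$

In this frame $\epsilon=e^h\epsilon_0$, with $h$ real and $\epsilon_0$ constant. The eight spinors obtained by acting on $\epsilon$ with subsets of $\gamma^1,\gamma^3,\gamma^4$ form a Fock basis.

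**The algebraic equations.** For any frame index write $v_\pm=v_1\pm\mathrm iv_2$. Define

$$\mathcal B=d\log f_3-e^3/f_3,\qquad\mathcal C=d\log f_2-e^4/f_2,\qquad\mathcal D=\mathcal C-dA,\qquad\mathcal K=dA+3\mathcal C .$$

In the basis $(\gamma^3,\gamma^4,\gamma^1,\gamma^{341})\epsilon$ a one-form acts as $(v_3,v_4,v_+,0)$, and

$$\begin{aligned}\mathcal E\epsilon^*&=(E_{3-},\,E_{4-},\,-\mathrm iE_{12},\,E_{34}),\\ \mathcal M\epsilon^*&=(0,\,\mu_-,\,-\mu_4,\,-\mu_3),\\ -\mathrm i\mathcal F\epsilon&=(\Psi_{34},\,\mathrm i\Psi_{12},\,-\Psi_{4+},\,-\Psi_{3+}).\end{aligned}$$

The system (A.2) is equivalent to

$$dA+2\mathcal B+\mathcal C=0,\qquad(\mathcal E-\mathcal M)\epsilon^*=2\mathcal D\epsilon,\qquad\mathrm i\mathcal F\epsilon=\mathcal K\epsilon+\mathcal M\epsilon^* .$$

In the conjugate basis, the dilatino equation reads

$$4(P_3,P_4,P_-,0)+(E_{3+},\ E_{4+}-\mu_+,\ \mathrm iE_{12}+\mu_4,\ E_{34}+\mu_3)=0 .$$

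Besides $dA+2\mathcal B+\mathcal C=0$, these equations amount to

$$E=\mathcal D\wedge\theta-2P\wedge\bar\theta+e^4\wedge\mu,\qquad\Psi=e^4\wedge\mathcal K-\mathrm{Re}(\mu\wedge\bar\theta),\tag{A.5}$$

$$\mathrm{Re}\,\mu_-=-\mathcal K_4,\qquad\mu_4=\mathcal D_+-2P_- .\tag{A.6}$$

**The differential equations.** Subtract $\frac12\gamma_m$ times the last line of (A.2) from the gravitino equation along the base. Expand the result in $(1,\gamma^{34},\gamma^{31},\gamma^{41})\epsilon$. In terms of the shifted spin connection $\tilde\omega_{mn}=\omega_{mn}-e^m\mathcal B_n+e^n\mathcal B_m$, this gives

$$\begin{gathered}4dh-2\mathcal B+2\mathrm i(\tilde\omega_{12}-Q)=\iota_4\Psi+\iota_-E,\\ 2\tilde\omega_{34}=\iota_3\Psi,\qquad2\tilde\omega_{3+}=\iota_3E,\qquad2\tilde\omega_{4+}=\iota_4E-\iota_+\Psi+\mu .\end{gathered}$$

Inserting (A.5) and (A.6), we find $dh=dA/2$ and

$$\begin{aligned}2(\tilde\omega_{12}-Q)&=\mathrm{Im}\big(\mathcal D_-\theta-2P_-\bar\theta-\mu_-e^4\big),\\ 2\tilde\omega_{34}&=-\mathcal K_3e^4-\mathrm{Re}(\mu_3\bar\theta),\\ 2\tilde\omega_{3+}&=\mathcal D_3\theta-2P_3\bar\theta-\mu_3e^4,\\ 2\tilde\omega_{4+}&=\mathcal K_+e^4+\mu_3e^3+(\mathcal D_4-\mathcal K_4)\theta+(\mu_+-2P_4)\bar\theta .\end{aligned}\tag{A.7}$$

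The structure equations $de^m=\mathcal B\wedge e^m-\tilde\omega_{mn}\wedge e^n$ then become

$$\begin{gathered}de^3=\mathcal B\wedge e^3,\qquad de^4=\mathcal C\wedge e^4,\\ d\theta-\mathrm iQ\wedge\theta-P\wedge\bar\theta=-\mathcal C\wedge\theta-e^4\wedge\mu .\end{gathered}\tag{A.8}$$

Conversely, (A.6) and (A.8) imply (A.7), by uniqueness of the Levi-Civita connection. Supersymmetry is therefore equivalent to $dA+2\mathcal B+\mathcal C=0$ together with (A.5), (A.6) and (A.8).

**Translation to section 2.** The first line of (A.8) gives $e^3=f_3\,d\log\rho$ and $e^4=f_2\,d\log r$, and (2.3) follows. Define real forms by $\theta=V_i\xi^i$ and $\mathrm i\theta=V_i\eta^i$. Then $\xi_i=M_{ij}\eta^j$ and $e^{12}=-\eta^1\wedge\eta^2$, while

$$V_i\,d\xi^i=d\theta-\mathrm iQ\wedge\theta+P\wedge\bar\theta,\qquad V_i\,d\eta^i=\mathrm i\big(d\theta-\mathrm iQ\wedge\theta-P\wedge\bar\theta\big).$$

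The second line of (A.8) is then (2.5a), and (A.5) is (2.4).

From (A.8) and (A.5) we also obtain

$$\frac{\rho^2}{f_3^2}\,d\Big(\frac{f_3^2}{\rho^2}\,e^{12}\Big)=-\mathcal K\wedge e^{12}+e^4\wedge\mathrm{Im}(\mu\wedge\bar\theta)=e^3\wedge\star_4\Psi-(\mathcal K_4+\mathrm{Re}\,\mu_-)\,e^{124}.$$

So the first condition in (A.6) is (2.5b). What remains of this identity is (2.6), with $\Theta=f_3^3\star_4\Psi$.

Finally, $\mathcal D+\mathcal C\equiv d\log(f_2^3f_3^2)$ modulo $e^3$ and $e^4$, so

$$e^{34}\wedge V_i\,d(f_2^3f_3^2\,\xi^i)=\mathrm if_2^3f_3^2\,(\mathcal D_+-2P_-)\,e^{1234}.$$

Hence the second condition in (A.6) is (2.5c).

## B Existence of the defect solutions

In this Appendix we prove the statements of section 4.2. We use the following results on convex Aleksandrov solutions [16,17].

- **(F1)** On a bounded convex domain, $\det D^2v=$ (a finite measure) has a unique solution with zero boundary data. On a strictly convex domain the same holds for continuous data. Solutions obey the comparison principle. For uniformly bounded right-hand sides they form a compact set and depend continuously on the measure. The Monge–Ampère measure is weakly continuous under locally uniform convergence.
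- **(F2)** If $\det D^2v$ is locally between two positive constants, the contact set of a supporting plane is a point or has no extreme point in the domain. In two dimensions it is a point.
- **(F3)** Strictly convex solutions with such a right-hand side are $C^{1,\alpha}$. They are $C^{2,\alpha}$ if it is $C^\alpha$. Both statements come with interior estimates.

Thus $\mathcal G_1\geq\mathcal G_0>0$ in the interior, and $\mathcal G_1$ is smooth and strictly concave away from the $X_I$. Put $U_0=U[\mathcal G_0]$ and $U_1=U[\mathcal G_1]\leq U_0$. Both are convex, because (4.2) is convex in $(\mathcal G,q)$ and decreasing in $\mathcal G$.

**Comparison.** Following Bakelman [18], for convex $v$ with $v_q<0$ define the measures

$$\mu_v(E)=\int_{\partial v(E)}\frac{d^2Y\,dp}{|p|},\qquad\mu(E)=3\int_E\frac{d^2X\,dq}q ,$$

where $\partial v$ is the subgradient. The equation is $\mu_v=\mu$. We have $\mu_{U_1}\geq\mu$, since $U_1$ solves it away from the lines $X=X_I$.

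Suppose that $\mu_v\geq\mu\geq\mu_w$ on a convex open set $O\subset D$, with $v\leq0$, and that $v\leq w$ on $\partial O$. If $O$ is unbounded, suppose also that $v/q$ and $w/q$ tend uniformly to $-3$. Then $v\leq w$ in $O$.

To see this, take $\zeta>1$ and $\delta>0$. The set $O'=\{w<\zeta v-\delta\}$ is relatively compact in $O$, so $\partial(\zeta v)(O')\subset\partial w(O')$. Since $\mu_{\zeta v}=\zeta^2\mu_v$, we get $\zeta^2\mu(O')\leq\mu(O')$, and $O'$ is empty. Uniqueness follows.

**Existence.** Exhaust $D$ by relatively compact, strictly convex domains $D_j$. Choose $\Pi_j\geq\sup_{D_j}2|\partial_qU_1|$, and let $\varphi(p)=\min(\max(-p,3),\Pi_j)$.

Map a convex function $v$ to the solution of $\det D^2w=3\varphi(v_q)/q$ with $w=U_1$ on $\partial D_j$. By (F1) this map is continuous and has compact image. Schauder's theorem gives a fixed point $U^{(j)}$.

The comparison argument, with weight $1/\varphi(p)$ and $1<\zeta<2$, gives $U^{(j)}\geq U_1$. The two functions agree on $\partial D_j$, so $\partial U^{(j)}(D_j)\subset\partial U_1(D_j)$. Hence the cut-off in $\varphi$ is inactive and $\partial_qU^{(j)}\leq-3$. Comparison also gives $U^{(j)}\leq U_0$.

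A subsequence converges locally uniformly to a solution $U$. Integrating $\partial_qU^{(j)}\leq-3$ upwards from $\partial D_j$, we obtain in the limit

$$U_1\leq U\leq\min\big(U_0,\,-3\mathcal G_1-3q\big).\tag{B.1}$$

So $U$ takes the required boundary values. One more comparison gives

$$U_0-c\leq U\leq U_0,\qquad c=3\max(\mathcal G_1-\mathcal G_0).\tag{B.2}$$

**Smoothness.** Consider the contact set in $\bar D$ of a plane supporting $U$ at an interior point. If it were unbounded, it would contain a vertical ray from that point. This is impossible, because (B.2) gives $U+3q=-\frac92\mathcal G_0^{2/3}q^{1/3}+O(1)$ at large $q$.

If the set is compact and not a point, (F2) shows that it has an extreme point on $\partial\Delta\times(0,\infty)$. But

$$U+3q\leq-\tfrac92\,\mathcal G_0^{2/3}q^{1/3},$$

with equality at that point, and $\mathcal G_0$ grows at least linearly along any inward segment. So $U$ has infinite slope there and cannot be affine on such a segment.

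Hence $U$ is strictly convex. By (F3) and Schauder estimates it is smooth, and the equation makes its Hessian positive definite.

**Positivity of $W$.** In the variable $s=q^{2/3}$ we have $W=\frac43q^{1/3}U_{ss}/p$. So $W\geq0$ means that $U$ is concave in $s$. We prove this by adapting the envelope method of [19].

Let $\hat U$ be the concave envelope of $U$ in $s$ at fixed $X$. Since $U_0$ is concave in $s$, we have $U\leq\hat U\leq U_0$, and $\hat U=U$ on $\partial D$. By (B.2), the intervals on which $\hat U$ is affine are locally bounded, so $\hat U$ is upper semicontinuous.

Suppose $\hat U\neq U$. For $\zeta>1$ close to 1, the function $\zeta\hat U-U$ has a positive maximum at a point $(X,\bar s)$ of $D$. There $\hat U>U$, so $\hat U$ is affine in $s$ near $\bar s$ and

$$\hat U(X,\bar s)=\lambda_1U(X,s_1)+\lambda_2U(X,s_2),\qquad\bar s=\lambda_1s_1+\lambda_2s_2,$$

with positive weights of sum 1 and $s_1<\bar s<s_2$.

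Maximality in $s$ gives $U_{ss}\geq0$ at $\bar s$. Hence $\det\bar J\leq9$ there, by (3.14). At a point $s_k>0$ the function $U$ touches its envelope, so $U_{ss}\leq0$ and $\det J_k\geq9$.

Now shift $X$ by $\delta X$ and multiply $\bar q,q_1,q_2$ by a common factor $1+\delta$. This preserves the relation between $\bar s,s_1,s_2$. The second variation at the maximum gives, as quadratic forms,

$$D^2U|_{\bar q}(\delta X,\bar q\,\delta)\ \geq\ \zeta\sum_k\lambda_k\,D^2U|_{q_k}(\delta X,q_k\delta)\ \geq\ \zeta\sum_k\lambda_kJ_k(\delta X).$$

If $s_1=0$, then $X$ is not one of the $X_I$, because the conical point of $-\mathcal G_1$ cannot be touched from above by a smooth function. In that case $J_1$ stands for $-3\,\partial\partial\mathcal G_1$, which has determinant 9.

Minimising the left side over $\delta$ gives $\bar J\geq\zeta\sum_k\lambda_kJ_k$. Concavity of $\sqrt{\det}$ on positive $2\times2$ matrices then gives $\det\bar J\geq9\zeta^2$, a contradiction. So $W\geq0$.

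For strict positivity, note that the equation is invariant under rescalings of $q$. Put

$$h=qp,\qquad\omega=\frac{h_q}p=\frac{2+W}3,\qquad\mathcal N=(D^2U)^{-1}D^2h,\qquad L\phi=\mathrm{tr}\big[(D^2U)^{-1}D^2\phi\big]-\frac{\phi_q}p .$$

Differentiating the logarithm of the equation once and twice along the rescaling gives

$$Lh=0,\qquad L(\omega h)=\mathrm{tr}\,\mathcal N^2-(\mathrm{tr}\,\mathcal N)^2,\qquad\mathrm{tr}\,\mathcal N=\omega .$$

The operator $\mathcal N$ is symmetric for the Hessian metric. Differentiating $h_q=\omega p$ shows that its Rayleigh quotient on $\partial_q$ is $\omega+p\,\omega_q/U_{qq}$. The square of this number bounds $\mathrm{tr}\,\mathcal N^2$ from below, so

$$h\,L\omega+2(D^2U)^{-1}(dh,d\omega)\ \geq\ 2\omega p\,\omega_q/U_{qq}.$$

Since $h<0$, the function $\omega$ obeys the strong minimum principle. If $W$ vanished at one point it would vanish everywhere. Then $U$ would be affine in $s$, contradicting (B.2). This proves property 1.

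**Large $q$.** The functions $U^R(X,q)=R^{-1/3}\,[U(X,Rq)+3Rq]$ satisfy

$$\det D^2U^R=\frac{3\,\big(3-R^{-2/3}U^R_q\big)}{q}.$$

By (B.2) they converge locally uniformly, as $R\to\infty$, to the strictly convex function $-\frac92\mathcal G_0^{2/3}q^{1/3}$. By (F3) all derivatives converge too. The same limit is obtained from $U_0$. Substituting in (3.4)–(3.6) gives property 2.

**Small $q$.** Concavity in $s$ shows that $\varrho=\lim_{s\to0}(-3\mathcal G_1-U)/s$ exists, and (B.1) gives $\varrho\leq\frac92\mathcal G_1^{1/3}$.

For a lower bound, let $l$ be the tangent plane of $\mathcal G_1$ at a point $X_0\neq X_I$, and put $\mathcal G'=\mathcal G_1-l+\delta$. For small $\delta>0$ the convex set $\{\mathcal G'>0\}$ avoids $\partial\Delta$ and the $X_I$. On the half-cylinder over it, $U[\mathcal G']-3(l-\delta)$ is an exact solution. It equals $-3\mathcal G_1-3q$ on the boundary, so it lies above $U$ by (B.1) and comparison. This gives $\varrho(X_0)\geq\frac92\delta^{1/3}$, which proves property 3.

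Finally, by (3.15), the integral of $\Omega_0$ over a disc at height $q$ is the Monge–Ampère measure of $U(\cdot,q)$ on the disc minus 9 times its area. By weak continuity and (4.4), it tends to $9m_I$. This is property 4.
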